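\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\smin}{s_{\min}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[Smallest singular value for an arbitrary profile]{Smallest Singular Value of a Complex Gaussian Matrix with an Arbitrary Variance Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an $n\times n$ matrix whose entries are independent centered complex Gaussian variables with arbitrary, possibly zero, variances. We show that the Hilbert--Schmidt norm of its inverse is determined, up to absolute constants, by an assignment problem in which the logarithms of the variances are perturbed by independent Gumbel variables. For a doubly stochastic profile of conductance $h$, we deduce that the smallest singular value is at least $n^{-200/h}$ with probability at least $1-3/n$. No density is required, so the bound is polynomial on every bipartite expander of bounded degree. We also give a bound for doubly stochastic profiles that assumes no connectivity. The proofs rest on an exact \emph{coupling}: up to a common factor, the squared maximal minors of a Gaussian $(n-1)\times n$ matrix have the same joint law as the values of the corresponding assignment problems. This extends from one maximum to a system of maxima the link between maxima and linear statistics that Bandyopadhyay and Ghosh used for branching random walks.
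\end{abstract}

\keywords{Smallest singular value, variance profile, expander, random assignment problem, Gumbel distribution.}

\maketitle

\section{Introduction}

\subsection{Background}
The smallest singular value $\smin(X)=\|X^{-1}\|^{-1}$ measures how far a square matrix is from being singular. For i.i.d.\ centered entries of variance $1/n$ it has order $1/n$. This was shown by Edelman~\cite{Ed} in the Gaussian case and by Rudelson and Vershynin~\cite{RV} in the subgaussian case.

Now let the variances differ from entry to entry. The \emph{largest} singular value of a Gaussian matrix is known up to constants for every variance profile, by the work of Lata{\l}a, van Handel and Youssef~\cite{LHY}. Much less is known about the smallest one. Rudelson and Zeitouni~\cite{RZ}, motivated by Barvinok's estimator of the permanent~\cite{Ba}, proved a polynomial lower bound for \emph{broadly connected} profiles. This condition combines expansion with the requirement that every row and column has order $n$ entries of comparable variance. Cook~\cite{Co} extended their theorem to general entry distributions. Livshyts, Tikhomirov and Vershynin~\cite{LTV} obtained the optimal order when all entries are uniformly non-degenerate.

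The results known to us for sparse matrices use some additional structure. The pattern of non-zero entries is itself random in~\cite{BR,LLTTY}, and it is a block band in~\cite{JJLO}. Tikhomirov~\cite{Ti} allows a general Gaussian profile but adds a diagonal shift of macroscopic size. For a doubly stochastic profile with entries at most $1/d$, where $d\ge n^{\varepsilon}$, his lower bound is $\exp(-n^{1+o(1)}/d)$.

To our knowledge, these works leave two basic questions open, even for Gaussian entries.
\begin{enumerate}
\item What determines the size of $X^{-1}$ when the profile is arbitrary?
\item Does expansion alone, without density, imply a polynomial bound? In particular, is there such a bound for Gaussian weights on a prescribed expander of bounded degree?
\end{enumerate}
In this work we answer both questions for centered complex Gaussian entries. Our method does not cover real or non-Gaussian entries, or deterministic shifts, which several of the papers above allow.

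\subsection{Model}
A \emph{profile} is a matrix $A=(a_{ik})$ with non-negative entries. Let $g_{ik}$ be i.i.d.\ standard complex Gaussian variables, with density $\pi^{-1}e^{-|w|^2}$. Let $E_{ik}$ be i.i.d.\ exponential variables of mean one. We attach two random matrices to $A$:
\[
X_{ik}:=\sqrt{a_{ik}}\,g_{ik},\qquad W_{ik}:=a_{ik}/E_{ik}.
\]
Thus $\log W_{ik}$ is $\log a_{ik}$ plus a Gumbel variable. For a non-negative square matrix $B$, put
\[
\Pi(B):=\max_{\sigma}\prod_i B_{i\sigma(i)},
\]
where $\sigma$ ranges over bijections from the rows to the columns. The empty matrix has value $1$. Computing $\log\Pi(B)$ is the \emph{assignment problem} with weights $\log B_{ik}$.

Throughout, $n\ge2$ and $[n]=\{1,\dots,n\}$. The letters $E,E',E_1,E_2,\dots$ denote exponential variables of mean one, independent of each other and of the variables they are combined with. We write $a_i(S)=\sum_{k\in S}a_{ik}$, and $\mathbf u_k$ for the $k$-th coordinate vector.

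\subsection{Assumptions}
For an $n\times n$ profile we use one of the following conditions.
\begin{itemize}
\item[\bf (A1)] $\Pi(A)>0$, that is, the support of $A$ contains a perfect matching.
\item[\bf (A2)] $A$ is doubly stochastic.
\end{itemize}

\begin{remark}
Under {\bf (A1)}, $X$ is almost surely invertible. If {\bf (A1)} fails, then $\det X\equiv0$. Condition {\bf (A2)} implies {\bf (A1)} by Birkhoff's theorem.
\end{remark}

\subsection{Motivation}
For non-negative numbers $b_k$, not all zero,
\begin{equation}\label{eq:link}
\max_k\frac{b_k}{E_k}\ed\frac1E\sum_k b_k .
\end{equation}
Bandyopadhyay and Ghosh~\cite[Section~3]{BG} used this identity to convert the maximum of a branching random walk, perturbed in its last generation, into a linear statistic. The same linear statistic also governs a Gaussian sum:
\begin{equation}\label{eq:gauss}
\Big|\sum_k\sqrt{b_k}\,g_k\Big|^2\ed E\sum_k b_k .
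\end{equation}
So a row of $W$ under maximization behaves like a row of $X$ under addition, up to a scalar factor. Scalar factors do not affect a homogeneous equation. We show that, accordingly, a whole system of Gaussian equations can be exchanged for a system of maxima.

We use the exchange in the direction opposite to~\cite{BG}, because here the maximum is the simpler object. The matrix $(X_{ik}X^{-1}_{ki})$ has unit row and column sums, but its entries are complex and heavy tailed. Its counterpart in the assignment problem is a permutation matrix, and this permits counting arguments.

Several ingredients are classical. The trees in Section~\ref{sec:coupling} are the linkage trees of Sturmfels and Zelevinsky~\cite{SZ}, which underlie the tropical Cramer rule~\cite{RST}. Conditioning on an optimal basis is the method of Dyer, Frieze and McDiarmid~\cite{DFM}. Lemma~\ref{lem:gauss} is a linear instance of the Kac--Rice formula for Gaussian systems; see~\cite{EK,MR}. Testing an inverse against a Gaussian vector is a device from~\cite{SST}. A non-rigorous connection between random hopping matrices and optimal matchings, in the limit of strong disorder, appears in~\cite{MDH}. We have not found the exact identity of Theorem~\ref{thm:coupling} in the literature.

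\subsection{Outline}
Section~\ref{sec:results} contains the statements. The coupling is established in Section~\ref{sec:coupling}, and the assignment problem is analyzed in Section~\ref{sec:aux}. Section~\ref{sec:proofs} combines the two. Two elementary facts are proved in the Appendix.

\section{Main Results}\label{sec:results}

For an $n\times n$ profile, write $\Pi=\Pi(W)$. Let $\Pi_{ik}$ be the value of $W$ after row $i$ and column $k$ are deleted. Under {\bf (A1)}, define
\[
\Theta:=\sum_{k=1}^n\max_{i\in[n]}\frac{\Pi_{ik}}{\Pi\,E_i}.
\]
Under {\bf (A2)}, define the \emph{conductance}
\[
h=h(A):=\min_{1\le|S|\le n/2}\ \frac1{|S|}\sum_{i=1}^n a_i(S)\,a_i(S^c)\in[0,1].
\]

\subsection{Arbitrary profiles}
\begin{theorem}\label{thm:general}
Assume {\bf (A1)}. Let $\eta$ be a standard complex Gaussian vector independent of $X$. Then
\begin{equation}\label{eq:exact}
\Big(\big|(X^{-1}\eta)_k\big|^2\Big)_{k\in[n]}\ed\Big(\max_{i\in[n]}\frac{\Pi_{ik}}{\Pi\,E_i}\Big)_{k\in[n]}.
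\end{equation}
Consequently, for all $u,K>0$,
\begin{equation}\label{eq:twosided}
\bP(\Theta>Ku)-2e^{-K/2}\le\bP\big(\|X^{-1}\|_{\HS}^2>u\big)\le2\,\bP(\Theta>u/6).
\end{equation}
\end{theorem}

\begin{remark}
The constants do not depend on $n$ or $A$. Since
\[
\smin(X)^{-1}\le\|X^{-1}\|_{\HS}\le\sqrt n\,\smin(X)^{-1},
\]
a sequence of profiles admits a polynomial lower bound on $\smin$, with probability tending to one, if and only if $\Theta$ admits a polynomial upper bound in the same sense. The quantity $\Theta$ involves no cancellation.
\end{remark}

\subsection{Expanding profiles}
\begin{theorem}\label{thm:expander}
Assume {\bf (A2)} and $h>0$. Then for every $\varepsilon>0$,
\begin{equation}\label{eq:small}
\bP\big(\smin(X)\le\varepsilon\big)\le3n^3\varepsilon^{h/50}.
\end{equation}
Moreover, if $z$ spans the kernel of $X$ with any one fixed row deleted, then
\begin{equation}\label{eq:flat}
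\bE\sum_{k,l}|z_k/z_l|^{h/50}\le2n^2 .
\end{equation}
\end{theorem}

If the second singular value of $A$ is at most $1-\lambda$, then $h\ge\lambda/2$ by Proposition~\ref{prop:cheeger}. This gives the following answer to the second question.

\begin{cor}
Let $A$ be $1/d$ times the biadjacency matrix of a $d$-regular bipartite graph with $n$ vertices on each side. Suppose that its second singular value is at most $1-\lambda$, where $\lambda>0$. Then, whatever the value of $d$,
\[
\bP\big(\smin(X)\le n^{-400/\lambda}\big)\le3/n .
\]
\end{cor}

\subsection{Profiles without expansion}
\begin{theorem}\label{thm:spread}
Assume {\bf (A2)}, and suppose that $a_{ik}\le1/d$ for all $i,k$, where $d\ge1$. Then
\[
\bP\Big(\smin(X)<n^{-22(n/d)\log_2(4d)}\Big)\le4/n^2 .
\]
\end{theorem}

\begin{remark}
The exponent has the order found in~\cite{Ti}. Here there is no shift, $d$ is unrestricted, and the factor $n^{o(1)}$ is replaced by two logarithms.
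\end{remark}

\begin{prop}\label{prop:sharp}
There are doubly stochastic $n\times n$ profiles with $h\ge1/(60n)$ for which $\bP(\smin(X)\le e^{-n/50})\to1$ as $n\to\infty$.
\end{prop}

\begin{remark}
For these profiles, Theorem~\ref{thm:expander} is sharp up to a factor $O(\log n)$ in the exponent. We do not determine the optimal power of $n$ for a fixed value of $h$.
\end{remark}

\subsection{Two exact formulas}
The coupling also carries information from Gaussian matrices to the assignment problem. Let $\gamma$ be Euler's constant.

\begin{theorem}\label{thm:formulas}
{\rm (i)} Under {\bf (A1)}, $\bE\log\Pi=\bE\log|\det X|^2+2\gamma n$.

{\rm (ii)} For $s>-1$,
\[
\bE\Big[\Big(\min_\sigma\prod_{i=1}^nE_{i\sigma(i)}\Big)^{s}\Big]=\frac{\Gamma(n)\,\Gamma(1+s)^{n+1}\,\Gamma(2+s)^{n-1}}{\Gamma(n+ns)}.
\]
\end{theorem}

\section{Coupling between Maxima and Determinants}\label{sec:coupling}

Unless stated otherwise, $A$ has $n-1$ rows and $n$ columns in this section. A superscript $(k)$ indicates that column $k$ is deleted. Put
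\[
D_k:=|\det X^{(k)}|^2,\qquad Y_k:=\Pi(W^{(k)}).
\]
By Cramer's rule, if the kernel of $X$ is spanned by $z$, then $(|z_k|^2)_k$ is proportional to $D$. For a non-zero vector $y$ with non-negative entries, write $[y]=y/\sum_ky_k$.

\begin{definition}[{\bf Linkage tree}]
A linkage tree is a sequence $T=(T_1,\dots,T_{n-1})$ of two-element subsets of $[n]$ that form the edges of a spanning tree. It is \emph{tight} if there are positive numbers $x_i$, $y_k$ such that
\begin{equation}\label{eq:tight}
W_{ik}x_iy_k\le1\quad\text{for all }i,k,\qquad\text{with equality when }k\in T_i .
\end{equation}
\end{definition}

Suppose that all $a_{ik}$ are positive. For $t\in\mathbb R^{n-1}$, set $y=(e^{t_1},\dots,e^{t_{n-1}},1)$ and
\[
v_i:=\sum_ka_{ik}y_k,\qquad q_{ik}:=\frac{a_{ik}y_k}{v_i},\qquad
\rho(t):=\sum_T\prod_{i=1}^{n-1}\prod_{k\in T_i}q_{ik},
\]
where the last sum is over all linkage trees. We compute both sides of the coupling in terms of $\rho$.

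\begin{lemma}\label{lem:gauss}
If all $a_{ik}$ are positive, then $(\log(D_k/D_n))_{k<n}$ has density $\rho$. In particular, $\int\rho=1$.
\end{lemma}

\begin{proof}
Normalize the kernel vector by $z_n=1$. Then $z'=(z_1,\dots,z_{n-1})$ equals $-(X^{(n)})^{-1}$ applied to the last column of $X$. Let $\varphi_a(w)=(\pi a)^{-1}e^{-|w|^2/a}$. Conditioning on $X^{(n)}$ shows that $z'$ has density
\[
\bE\Big[|\det X^{(n)}|^2\prod_i\varphi_{a_{in}}\big((X^{(n)}z')_i\big)\Big].
\]
Fix $z'$ with non-zero coordinates and put $y_k=|z_k|^2$. The variable $(Xz)_i$ has density $1/(\pi v_i)$ at zero. By Bayes' formula, applied to each row, the density above equals
\begin{equation}\label{eq:KR}
\prod_i\frac1{\pi v_i}\cdot\bE\big[\,|\det X^{(n)}|^2\,\big|\,Xz=0\big].
\end{equation}

Under this conditioning the rows are still independent. The vector $(X_{ik}z_k)_{k\in[n]}$ is centered, with covariance matrix
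\[
v_i\big(\operatorname{diag}(q_i)-q_iq_i^{\mathsf T}\big)
=v_i\sum_{j<k}q_{ij}q_{ik}\,(\mathbf u_j-\mathbf u_k)(\mathbf u_j-\mathbf u_k)^{\mathsf T}.
\]
For a square matrix with independent centered rows of covariances $C_i$,
\[
\bE|\det|^2=\sum_{\sigma,\sigma'}\operatorname{sgn}(\sigma)\operatorname{sgn}(\sigma')\prod_iC_i(\sigma(i),\sigma'(i)).
\]
This expression is linear in each $C_i$. When $C_i=b_ib_i^{\mathsf T}$ with real vectors $b_i$, it equals $\det(b_1,b_2,\dots)^2$. Now take $n-1$ vectors of the form $\mathbf u_j-\mathbf u_k$ and remove their last coordinates. Their determinant is $\pm1$ if the pairs $\{j,k\}$ form a spanning tree, and is $0$ otherwise. Hence
\[
\prod_{k<n}|z_k|^2\cdot\bE\big[\,|\det X^{(n)}|^2\,\big|\,Xz=0\big]=\rho(t)\prod_iv_i,
\qquad t_k=\log|z_k|^2 .
\]
So \eqref{eq:KR} equals $\rho(t)\prod_{k<n}(\pi|z_k|^2)^{-1}$. The map $w\mapsto\log|w|^2$ sends the measure $(\pi|w|^2)^{-1}d^2w$ to Lebesgue measure, which gives the claim.
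\end{proof}

\begin{lemma}\label{lem:tree}
Suppose that all $a_{ik}$ are positive. Almost surely there is exactly one tight linkage tree, and any $x,y$ in \eqref{eq:tight} satisfy
\begin{equation}\label{eq:dual}
Y_k=y_k\prod_ix_i^{-1}\prod_ly_l^{-1},\qquad k\in[n].
\end{equation}
The vector $(\log(Y_k/Y_n))_{k<n}$ has density $\rho$. The variables
\[
\tau_i:=\frac{\sum_ka_{ik}Y_k}{\max_kW_{ik}Y_k},\qquad i\in[n-1],
\]
are i.i.d.\ with density $\tau e^{-\tau}$ on $(0,\infty)$, and they are independent of $[Y]$.
\end{lemma}

\begin{proof}
Let $T$ be tight. By \eqref{eq:tight}, every bijection $\sigma$ from the rows onto $[n]\setminus\{k\}$ satisfies
\[
\prod_iW_{i\sigma(i)}\le\prod_ix_i^{-1}\prod_{l\ne k}y_l^{-1}.
\]
The map that sends $i$ to the endpoint of $T_i$ farther from $k$ is such a bijection, and it gives equality. This proves \eqref{eq:dual}.

Next fix any linkage tree $T$ and set $y_n=1$. The $2n-2$ equations
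\[
E_{ik}=a_{ik}x_iy_k,\qquad k\in T_i,
\]
determine $x$ and $y$. In logarithmic coordinates this change of variables is affine. It is triangular with unit diagonal if rows and columns are ordered by their distance from column $n$ in the tree. Therefore $(\log x,t)$, where $t=(\log y_k)_{k<n}$, has density
\[
\prod_i\prod_{k\in T_i}a_{ik}x_iy_k\,e^{-a_{ik}x_iy_k}.
\]
The tree $T$ is tight exactly when $E_{ik}\ge a_{ik}x_iy_k$ for all $k\notin T_i$. These remaining exponential variables are independent of $(x,y)$. So, on the event that $T$ is tight, $(\log x,t)$ has density
\[
\prod_i\Big[(x_iv_i)^2e^{-x_iv_i}\prod_{k\in T_i}q_{ik}\Big].
\]
On this event $\tau_i=x_iv_i$, by \eqref{eq:tight} and \eqref{eq:dual}. Hence $(\tau,t)$ has density
\begin{equation}\label{eq:joint}
\prod_i\tau_ie^{-\tau_i}\cdot\prod_i\prod_{k\in T_i}q_{ik}
\qquad\text{on the event that $T$ is tight.}
\end{equation}

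Suppose that $T$ and $T'\ne T$ are both tight. By \eqref{eq:dual} they have the same normalized $y$. They then have the same $x$, because $x_i^{-1}=\max_kW_{ik}y_k$. This forces $E_{ik}=a_{ik}x_iy_k$ for some $k\notin T_i$, which has probability zero.

We may therefore sum \eqref{eq:joint} over $T$. The sum is $\rho(t)\prod_i\tau_ie^{-\tau_i}$, which has total mass one by Lemma~\ref{lem:gauss}. All the remaining assertions follow.
\end{proof}

\begin{theorem}[Coupling]\label{thm:coupling}
Let $A$ be an $(n-1)\times n$ profile with $\Pi(A^{(k)})>0$ for at least one $k$. Then
\[
[D]\ed[Y].
\]
\end{theorem}

\begin{proof}
For a positive profile this follows from the two lemmas. In general, add $\delta>0$ to every entry and let $\delta\downarrow0$, keeping the variables $g_{ik}$ and $E_{ik}$ fixed. Both $D$ and $Y$ converge almost surely, and by hypothesis their limits are almost surely non-zero.
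\end{proof}

\begin{cor}\label{cor:column}
Let $A$ be an $n\times n$ profile satisfying {\bf (A1)}. Fix a row $r$ and put $y_k=\Pi_{rk}$. Then
\[
\|X^{-1}\mathbf u_r\|^2\ed\frac1E\cdot\frac{\sum_ky_k}{\sum_ka_{rk}y_k}.
\]
\end{cor}

\begin{proof}
Let $z$ span the kernel of $X$ with row $r$ deleted. Then $X^{-1}\mathbf u_r=z/\sum_kX_{rk}z_k$, and $z$ can be chosen independently of row $r$. Apply \eqref{eq:gauss} conditionally on $z$, and then Theorem~\ref{thm:coupling}.
\end{proof}

\section{Auxiliary Results on the Assignment Problem}\label{sec:aux}

In this section $A$ is an $n\times n$ doubly stochastic profile with positive entries, and $r$ is a fixed row. For $i,k\in[n]$, put
\[
y_k:=\Pi_{rk},\qquad v_i:=\sum_ka_{ik}y_k,\qquad M_i:=\max_kW_{ik},\qquad
\tau_i:=\frac{v_i}{\max_kW_{ik}y_k}.
\]
By \eqref{eq:link}, $M_i\ed1/E$. Each $\tau_i$ is independent of $[y]$ and has mean at most $2$. For $i\ne r$ this is Lemma~\ref{lem:tree}. For $i=r$ it follows from \eqref{eq:link}, since $y$ does not depend on row $r$.

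Let $(T_i)_{i\ne r}$ be the tight tree of $W$ with row $r$ deleted. For $k\in T_i$ we have $W_{ik}y_k=v_i/\tau_i$, and therefore
\begin{equation}\label{eq:endpoint}
y_k\ge\frac{v_i}{\tau_iM_i}\qquad(i\ne r,\ k\in T_i).
\end{equation}
Let $\sigma(r)$ be a column that maximizes $W_{rk}y_k$. For $i\ne r$, let $\sigma(i)$ be the endpoint of $T_i$ farther from $\sigma(r)$. Then $\sigma$ is a permutation of $[n]$, and
\begin{equation}\label{eq:perm}
y_{\sigma(i)}\ge\frac{2v_i}{\zeta_i}\quad\text{for all }i\in[n],\qquad
\zeta_i:=\max(1,2\tau_i)\max(1,M_i).
\end{equation}

Inequality \eqref{eq:perm} says that, after a permutation, each coordinate of $y$ dominates a local average of $y$, up to the factor $\zeta_i$. This factor depends on $y$. The next lemma uses \eqref{eq:link} to control the dependence.

\begin{lemma}\label{lem:decouple}
Let $0<p\le1/8$ and $i,j,l\in[n]$, and put $R=(y_j/y_l)^p$. Then $\bE R<\infty$ and
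\[
\bE\big[(\zeta_i^p-1)R\big]\le12p\,\bE R .
\]
\end{lemma}

\begin{proof}
Both $y_j$ and $1/y_l$ are at most the product of $\max(w,1/w)$ over all entries $w$ of $W$. This product has a finite moment of order $2p$, so $\bE R<\infty$.

Write $\alpha=\max(1,2\tau_i)$ and $\beta=\max(1,M_i)$. We use $2\zeta_i^p\le\alpha^{2p}+\beta^{2p}$, together with $b^\theta-1\le\theta(b-1)$ for $b\ge1$ and $0\le\theta\le1$. These give
\begin{equation}\label{eq:zeta}
\zeta_i^p-1\le p(\alpha-1)+4p(\beta^{1/4}-1)\le2p\,\tau_i+4p\,M_i^{1/4}.
\end{equation}
By independence, $\bE[\tau_iR]\le2\,\bE R$. It remains to prove that $\bE[M_i^{1/4}R]\le2\,\bE R$.

For $i=r$ this follows from independence and $\bE M_r^{1/4}=\Gamma(3/4)<2$. Let $i\ne r$, and let $\cF$ be generated by the rows other than $i$. Expanding along row $i$ gives
\[
y_k=\max_{m\ne k}W_{im}s_{km},
\]
where the $s_{km}$ are positive and $\cF$-measurable. Put $\bar y_k=\sum_{m\ne k}a_{im}s_{km}$. By \eqref{eq:link}, each ratio $\xi_k=\bar y_k/y_k$ is exponential with mean one, conditionally on $\cF$. The $\xi_k$ need not be independent.

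We have $R=\bar R\,(\xi_l/\xi_j)^p$, where $\bar R=(\bar y_j/\bar y_l)^p$. Since $\log\xi_l-\log\xi_j$ has conditional mean zero, Jensen's inequality gives $\bE[R\mid\cF]\ge\bar R$. H\"older's inequality with exponents $2,4,4$ gives
\[
\bE\big[M_i^{1/4}R\mid\cF\big]\le\bar R\,\Gamma(\tfrac12)^{1/2}\,\Gamma(1+4p)^{1/4}\,\Gamma(1-4p)^{1/4}\le\pi^{3/8}\bar R\le2\bar R .
\]
Taking expectations and using \eqref{eq:zeta} finishes the proof.
\end{proof}

\begin{prop}\label{prop:moment}
If $0<p\le h/96$, then $\bE\sum_{k,l}(y_k/y_l)^p\le2n^2$.
\end{prop}

\begin{proof}
Put $f_k=y_k^p$ and $\tilde f_k=y_k^{-p}$. Let $F=\sum_kf_k$ and $\tilde F=\sum_k\tilde f_k$, so that the sum in question is $F\tilde F$. For $b\in\mathbb R^n$, define
\begin{equation}\label{eq:D}
\cD(b):=\frac12\sum_i\sum_{j,k}a_{ij}a_{ik}|b_j-b_k| .
\end{equation}
Also put
\[
f_i^+:=\sum_{j,k}a_{ij}a_{ik}\max(f_j,f_k),\qquad
f_i^-:=\sum_{j,k}a_{ij}a_{ik}\min(\tilde f_j,\tilde f_k).
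\]
Since $A$ is doubly stochastic,
\[
\sum_if_i^+=F+\cD(f),\qquad\sum_if_i^-=\tilde F-\cD(\tilde f).
\]

We have $\sum_{j,k}a_{ij}a_{ik}\max(y_j,y_k)\le2v_i$. Jensen's inequality then gives $f_i^+\le(2v_i)^p$ and $f_i^-\ge(2v_i)^{-p}$. Combining these with \eqref{eq:perm}, we obtain
\[
f_{\sigma(i)}\ge\zeta_i^{-p}f_i^+\ge f_i^+-(\zeta_i^p-1)f_i^+,\qquad
\tilde f_{\sigma(i)}\le f_i^-+(\zeta_i^p-1)f_i^- .
\]
Sum over $i$. Because $\sigma$ is a permutation, the left sides add up to $F$ and $\tilde F$, and these terms cancel. Using $f_i^+\le2(Af)_i$ and $f_i^-\le(A\tilde f)_i$, we are left with
\[
\cD(f)\le2\sum_i(\zeta_i^p-1)(Af)_i,\qquad
\cD(\tilde f)\le\sum_i(\zeta_i^p-1)(A\tilde f)_i .
\]
Multiply the first inequality by $\tilde F$ and the second by $F$. Lemma~\ref{lem:decouple} applies to each term, and the columns of $A$ sum to one. Thus
\begin{equation}\label{eq:energy}
\bE[\cD(f)\tilde F]\le24p\,\bE[F\tilde F],\qquad
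\bE[\cD(\tilde f)F]\le12p\,\bE[F\tilde F].
\end{equation}

Let $m>0$ be a median of $f$. Then $1/m$ is a median of $\tilde f$, and $nm\le2F$. Proposition~\ref{prop:cheeger} gives
\[
F\le nm+\cD(f)/h,\qquad \tilde F\le n/m+\cD(\tilde f)/h .
\]
Hence
\[
F\tilde F\le nm\tilde F+\frac{\cD(f)\tilde F}h\le n^2+\frac{2\cD(\tilde f)F+\cD(f)\tilde F}h .
\]
By \eqref{eq:energy}, $\bE[F\tilde F]\le n^2+(48p/h)\,\bE[F\tilde F]$. The expectation is finite and $48p/h\le1/2$, so the result follows.
\end{proof}

Without expansion, we count the level sets of $y$ instead.

\begin{prop}\label{prop:levels}
Suppose that $a_{ik}\le1/d$ for all $i,k$, where $d\ge1$. Put $L=4n^9$ and $J_*=(3n/d)\log_2(4d)$. With probability at least $1-3n^{-3}$,
\[
\max_ky_k\le4nL^{J_*}v_r .
\]
\end{prop}

\begin{proof}
Note that $d\le n$. We have $\bP(\tau_i>n^4)\le2n^{-4}$ and $\bP(M_i>n^4)\le n^{-4}$. So, with the stated probability, $\tau_iM_i\le n^8$ for all $i$. The rest of the argument is deterministic on this event.

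For integers $m\ge0$, define the increasing families
\[
S_m:=\{k:y_k\ge L^{-m}\max_ly_l\},\qquad R_m:=\{i:a_i(S_m)\ge1/(4n)\}.
\]
Let $J$ be the least $m$ with $r\in R_m$. Then $\max_ky_k\le4nL^Jv_r$, so it suffices to show that $J\le J_*$.

Let $m<J$ and $i\in R_m$. Then $i\ne r$ and $v_i\ge(4n)^{-1}L^{-m}\max_ly_l$. By \eqref{eq:endpoint}, both endpoints of $T_i$ lie in $S_{m+1}$. A tree has fewer than $|S_{m+1}|$ edges inside the non-empty set $S_{m+1}$, so
\[
|R_m|\le|S_{m+1}|-1 .
\]
On the other hand, since the columns of $A$ sum to one,
\[
|S_m|=\sum_ia_i(S_m)\le\sum_{i\in R_m}a_i(S_m)+\tfrac14\le|R_m|+\tfrac14 .
\]
Write $\Delta_m=|S_{m+1}|-|S_m|$. The last two displays show that, for $m<J$,
\begin{equation}\label{eq:levels}
|S_m|\le|R_m|<|S_{m+1}|,\qquad\Delta_m\ge1,\qquad\sum_{i\in R_m}a_i(S_m^c)\le\Delta_m-\tfrac34 .
\end{equation}

Put $\ell=\lfloor\log_2d\rfloor+1$. We claim that
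\begin{equation}\label{eq:window}
|S_{m+\ell+1}|-|S_m|>d/2\qquad\text{whenever }m+\ell<J .
\end{equation}
Suppose not. Let $m'=m+\ell$, and for $m\le j<m'$ let $C_j=S_{m'}\setminus S_j$. Split the sum $|C_j|=\sum_ia_i(C_j)$ into three parts.
\begin{itemize}
\item The rows in $R_j$ contribute at most $\Delta_j-3/4$, by \eqref{eq:levels}.
\item The rows outside $R_{m'}$ contribute at most $1/4$.
\item By \eqref{eq:levels}, there are at most $|S_{m'+1}|-|S_j|\le d/2$ rows in $R_{m'}\setminus R_j$. Each contributes at most $|C_j|/d$.
\end{itemize}
Thus $|C_j|\le\Delta_j+|C_j|/2$. For $j<m'-1$ this gives $|C_{j+1}|=|C_j|-\Delta_j\le|C_j|/2$. It follows that
\[
1\le\Delta_{m'-1}=|C_{m'-1}|\le2^{-(\ell-1)}d/2<1,
\]
a contradiction. This proves \eqref{eq:window}.

Let $N=\lfloor J/(\ell+1)\rfloor$. Applying \eqref{eq:window} to $N$ consecutive windows of length $\ell+1$ gives $Nd/2\le n$. Therefore $J\le(2n/d+1)(\ell+1)\le J_*$.
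\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}
Append a column of ones to $A$. The corresponding Gaussian matrix is $(X\mid\eta)$, and the new column of $W$ is $(1/E_i)_{i\in[n]}$. For this $n\times(n+1)$ profile, Cramer's rule and expansion along the new column give, for $k\in[n]$,
\[
\frac{D_k}{D_{n+1}}=\big|(X^{-1}\eta)_k\big|^2,\qquad
Y_{n+1}=\Pi,\qquad Y_k=\max_i\frac{\Pi_{ik}}{E_i}.
\]
Theorem~\ref{thm:coupling} now yields \eqref{eq:exact}. In particular, $\|X^{-1}\eta\|^2\ed\Theta$.

By the singular value decomposition, $\|X^{-1}\eta\|^2=Z\,\|X^{-1}\|_{\HS}^2$. Conditionally on $X$, the variable $Z$ is a convex combination of independent exponential variables of mean one. Proposition~\ref{prop:exp} gives
\[
\bP(Z>K\mid X)\le2e^{-K/2},\qquad\bP(Z>1/6\mid X)\ge1/2 .
\]
These imply the two inequalities in \eqref{eq:twosided}. \qed

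\subsection{Proof of Theorem~\ref{thm:expander}}
First suppose that $A$ is positive, and let $0<p\le h/96$. Proposition~\ref{prop:moment} and Theorem~\ref{thm:coupling} give
\begin{equation}\label{eq:m1}
\bE\Big[\sum_k|z_k|^{2p}\sum_l|z_l|^{-2p}\Big]\le2n^2 .
\end{equation}
In the notation of Corollary~\ref{cor:column}, we have $\sum_ka_{rk}y_k\ge\min_ly_l$. Hence
\[
\bE\|X^{-1}\mathbf u_r\|^{2p}\le\Gamma(1-p)\,\bE\sum_{k,l}(y_k/y_l)^p\le3n^2 .
\]
Since $\smin(X)^{-2}\le\sum_r\|X^{-1}\mathbf u_r\|^2$ and $p\le1$,
\begin{equation}\label{eq:m2}
\bE\,\smin(X)^{-2p}\le3n^3 .
\end{equation}

For general $A$, take $p=h(A)/100$. Let $A_\delta$ have entries $(1-\delta)a_{ik}+\delta/n$. This profile is positive and doubly stochastic, and $h(A_\delta)\to h(A)$ as $\delta\downarrow0$. So \eqref{eq:m1} and \eqref{eq:m2} hold for $A_\delta$ when $\delta$ is small. They pass to the limit by Fatou's lemma. Now \eqref{eq:m1} is \eqref{eq:flat}, and \eqref{eq:small} follows from \eqref{eq:m2} by Markov's inequality. \qed

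\subsection{Proof of Theorem~\ref{thm:spread}}
The profiles $A_\delta$ also have entries at most $1/d$, because $d\le n$. An event of the form $\{\smin<c\}$ is open. By Fatou's lemma it is therefore enough to treat positive $A$.

We have $\bP(E<n^{-3})\le n^{-3}$. So Corollary~\ref{cor:column} and Proposition~\ref{prop:levels} give, for each $r$,
\[
\bP\big(\|X^{-1}\mathbf u_r\|^2>4n^5L^{J_*}\big)\le4n^{-3}.
\]
With probability at least $1-4n^{-2}$, it follows that
\[
\smin(X)^{-2}\le4n^6L^{J_*}\le L^{J_*+1}.
\]
Finally, $L\le n^{11}$ and $J_*+1\le(4n/d)\log_2(4d)$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}
Let $\alpha=9/10$ and $\beta=1/10$. Define probability vectors by $w_1=\mathbf u_1$ and $w_{i+1}=\alpha w_i+\beta\mathbf u_{i+1}$. Take the rows of $A$ to be
\[
a_i=\beta w_i+\alpha\mathbf u_{i+1}\quad(i<n),\qquad a_n=w_n .
\]
The relations $a_i+w_{i+1}=w_i+\mathbf u_{i+1}$ telescope, so $A$ is doubly stochastic.

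Every non-empty proper subset $S$ of $[n]$ separates some pair $i,i+1$. For that $i$,
\[
a_i(S)a_i(S^c)\ge a_{ii}a_{i,i+1}\ge\alpha\beta^2 .
\]
Hence $h\ge2\alpha\beta^2/n\ge1/(60n)$.

Solve the first $n-1$ equations of $Xz=0$ successively, starting from $z_1=1$. Put $U_i=\sum_kw_i(k)|z_k|^2$. By \eqref{eq:gauss},
\[
|z_{i+1}|^2=(\beta/\alpha)\,U_i\Lambda_i,
\]
where the $\Lambda_i$ are i.i.d.\ copies of $E/E'$. Therefore $U_{i+1}=\alpha U_i(1+\Lambda_i/81)$. Since $\bP(\Lambda_i>x)=1/(1+x)$, the law of large numbers gives
\[
\frac{\log U_n}n\longrightarrow\log\frac9{10}+\int_0^\infty\frac{dx}{(81+x)(1+x)}
=\log\frac9{10}+\frac{\log81}{80}<-\frac1{20}
\]
in probability. As in Corollary~\ref{cor:column}, $\|X^{-1}\mathbf u_n\|^2\ed\|z\|^2/(EU_n)$, and $\|z\|\ge1$. The claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:formulas}}
(i) Under {\bf (A1)}, $\log|\det X|$ is integrable, because $\det X$ is a non-zero polynomial in Gaussian variables. The variable $\log\Pi$ is integrable as a maximum of finitely many sums of shifted Gumbel variables.

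Let $A$ and $A'$ satisfy {\bf (A1)} and differ only in row $i$. Let $D$ and $Y$ be formed from the other rows. Expand along row $i$ and use \eqref{eq:gauss} and \eqref{eq:link}. Passing from $A$ to $A'$ changes $\bE\log|\det X|^2$ and $\bE\log\Pi$ by
\[
\bE\log\frac{\sum_ka'_{ik}D_k}{\sum_ka_{ik}D_k}\qquad\text{and}\qquad
\bE\log\frac{\sum_ka'_{ik}Y_k}{\sum_ka_{ik}Y_k},
\]
respectively. These are equal by Theorem~\ref{thm:coupling}.

Choose a permutation matrix whose support is contained in that of $A$. Replace the rows of $A$ by its rows, one at a time. Condition {\bf (A1)} holds at each step. For a permutation matrix, $\bE\log\Pi=\gamma n$ and $\bE\log|\det X|^2=-\gamma n$. This proves (i).

(ii) Take $a_{ik}\equiv1$, so that the minimum in the statement is $1/\Pi$. Apply Lemma~\ref{lem:tree} to the first $n-1$ rows, with the normalization $y=[Y]$. Then $x_i=\tau_i$. By \eqref{eq:link}, the variable $\tau_n:=1/\max_k(y_k/E_{nk})$ is exponential with mean one and independent of the first $n-1$ rows. Equation \eqref{eq:dual} gives
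\[
\frac1\Pi=\prod_{i=1}^n\tau_i\prod_{k=1}^ny_k .
\]
The law of the kernel of an $(n-1)\times n$ standard complex Gaussian matrix is unitarily invariant. By Theorem~\ref{thm:coupling}, $y$ is therefore uniform on the simplex, and
\[
\bE\prod_ky_k^s=\frac{\Gamma(n)\Gamma(1+s)^n}{\Gamma(n+ns)}.
\]
The variables $\tau_1,\dots,\tau_n$ are independent of each other and of $y$. They contribute the factor $\Gamma(2+s)^{n-1}\Gamma(1+s)$. \qed

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Both facts below are standard.

\begin{prop}\label{prop:cheeger}
Assume {\bf (A2)}, and let $\cD$ be as in \eqref{eq:D}. If $m$ is a median of $b\in\mathbb R^n$, then $\cD(b)\ge h\sum_k|b_k-m|$. If $s_2$ is the second singular value of $A$, then $h\ge(1-s_2^2)/2$.
\end{prop}

\begin{proof}
Let $S_x=\{k:b_k>x\}$. Then
\[
\cD(b)=\int_{\mathbb R}\sum_ia_i(S_x)\,a_i(S_x^c)\,dx .
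\]
For $x>m$ we have $|S_x|\le n/2$, so the integrand is at least $h|S_x|$. For $x<m$ it is likewise at least $h|S_x^c|$. Integration gives the first claim.

For the second claim, split $\mathbf 1_S$ into a constant vector and its orthogonal complement. This gives
\[
\sum_ia_i(S)a_i(S^c)=|S|-\|A\mathbf 1_S\|^2\ge(1-s_2^2)\,|S|\,(1-|S|/n).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:exp}
Let $Z=\sum_j\lambda_jE_j$, where $\lambda_j\ge0$ and $\sum_j\lambda_j=1$. Then $\bP(Z>K)\le2e^{-K/2}$ and $\bP(Z\le1/6)\le1/2$.
\end{prop}

\begin{proof}
By convexity, $\bE e^{Z/2}\le\bE e^{E/2}=2$. Also $\bE e^{-6Z}=\prod_j(1+6\lambda_j)^{-1}\le1/7$. Apply Markov's inequality to both, and note that $e/7<1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} A. Bandyopadhyay and P. P. Ghosh. Right-most position of a last progeny modified branching random walk. \emph{J. Theoret. Probab.} 38 (2025), Paper No. 34.

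\bibitem{Ba} A. Barvinok. Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor. \emph{Random Structures Algorithms} 14 (1999).

\bibitem{BR} A. Basak and M. Rudelson. Invertibility of sparse non-Hermitian matrices. \emph{Adv. Math.} 310 (2017).

\bibitem{Co} N. Cook. Lower bounds for the smallest singular value of structured random matrices. \emph{Ann. Probab.} 46 (2018).

\bibitem{DFM} M. E. Dyer, A. M. Frieze and C. J. H. McDiarmid. On linear programs with random costs. \emph{Math. Programming} 35 (1986).

\bibitem{Ed} A. Edelman. Eigenvalues and condition numbers of random matrices. \emph{SIAM J. Matrix Anal. Appl.} 9 (1988).

\bibitem{EK} A. Edelman and E. Kostlan. How many zeros of a random polynomial are real? \emph{Bull. Amer. Math. Soc.} 32 (1995).

\bibitem{JJLO} V. Jain, I. Jana, K. Luh and S. O'Rourke. Circular law for random block band matrices with genuinely sublinear bandwidth. \emph{J. Math. Phys.} 62 (2021).

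\bibitem{LHY} R. Lata{\l}a, R. van Handel and P. Youssef. The dimension-free structure of nonhomogeneous random matrices. \emph{Invent. Math.} 214 (2018).

\bibitem{LLTTY} A. E. Litvak, A. Lytova, K. Tikhomirov, N. Tomczak-Jaegermann and P. Youssef. The smallest singular value of a shifted $d$-regular random square matrix. \emph{Probab. Theory Related Fields} 173 (2019).

\bibitem{LTV} G. V. Livshyts, K. Tikhomirov and R. Vershynin. The smallest singular value of inhomogeneous square random matrices. \emph{Ann. Probab.} 49 (2021).

\bibitem{MR} G. Malajovich and J. M. Rojas. High probability analysis of the condition number of sparse polynomial systems. \emph{Theoret. Comput. Sci.} 315 (2004).

\bibitem{MDH} O. Motrunich, K. Damle and D. A. Huse. Particle-hole symmetric localization in two dimensions. \emph{Phys. Rev. B} 65 (2002), 064206.

\bibitem{RST} J. Richter-Gebert, B. Sturmfels and T. Theobald. First steps in tropical geometry. \emph{Contemp. Math.} 377 (2005).

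\bibitem{RV} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.} 218 (2008).

\bibitem{RZ} M. Rudelson and O. Zeitouni. Singular values of Gaussian matrices and permanent estimators. \emph{Random Structures Algorithms} 48 (2016).

\bibitem{SST} A. Sankar, D. A. Spielman and S.-H. Teng. Smoothed analysis of the condition numbers and growth factors of matrices. \emph{SIAM J. Matrix Anal. Appl.} 28 (2006).

\bibitem{SZ} B. Sturmfels and A. Zelevinsky. Maximal minors and their leading terms. \emph{Adv. Math.} 98 (1993).

\bibitem{Ti} K. Tikhomirov. On pseudospectrum of inhomogeneous non-Hermitian random matrices. Preprint (2023), arXiv:2307.08211.

\end{thebibliography}

\end{document}
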